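\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Cyclicity in Dirichlet spaces and porous sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Brown--Shields conjecture for the Dirichlet space $\cD(\mu)$ predicts that an outer function is cyclic when its radial zero set has capacity zero. It holds if $\mu$ has countable support and fails for Lebesgue measure. We determine the Borel sets $E$ such that it holds, for every $\mu$, for all functions whose radial zeros on $\supp\mu$ lie in $E$: they are exactly the countable unions of porous sets. We describe the invariant subspaces when $\mu$ is supported on such a set. In the classical Dirichlet space, we prove the conjecture whenever $\log|f|\in L^q(\TT)$ for some $q>1$, and whenever the zero set has packing dimension less than one.
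\end{abstract}
\maketitle

\section{Introduction}

Brown and Shields \cite{BS} asked whether an outer function in the Dirichlet space is cyclic for the shift as soon as its boundary zeros form a set of capacity zero. The question makes sense in each of the spaces $\cD(\mu)$ of Richter \cite{Ri} and Aleman \cite{Al}. El-Fallah, Elmadani and Kellay \cite{EEK} answered it affirmatively when $\mu$ has countable support. Chen, Fang and Guo \cite{CFG} have recently answered it negatively for Lebesgue measure. Our main purpose is to find the exact class of sets that can replace the countable sets in the theorem of \cite{EEK}.

Let $\DD$ be the unit disc, $\TT$ the unit circle and $m$ normalized Lebesgue measure on $\TT$. Boundary values are always radial limits. For $f$ in the Hardy space $H^2$ and $x\in\overline\DD$, put
\[
Q_xf(z)=\frac{f(z)-f(x)}{z-x},\qquad \cD_x(f)=\|Q_xf\|_{2}^2,
\]
with $\cD_x(f)=\infty$ if $f(x)$ does not exist or $Q_xf\notin H^2$. Given a finite positive measure $\mu$ on $\overline\DD$, the space $\cD(\mu)$ consists of the $f\in H^2$ with
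\[
\|f\|_\mu^2=\|f\|_2^2+\cD_\mu(f)<\infty,\qquad \cD_\mu(f)=\int\cD_x(f)\,d\mu(x).
\]
Measures on $\TT$ give the harmonically weighted Dirichlet spaces, and $\cD=\cD(m)$ is the classical one. Measures on $\overline\DD$ give all superharmonic weights. We write $[f]$ for the closure of the polynomial multiples of $f$, and call $f$ \emph{cyclic} if $[f]=\cD(\mu)$.

For real $g\in L^2(\TT)$, let $Hg$ be its Herglotz transform, so that $\re Hg$ is the Poisson integral $P[g]$. The capacity of an open set $U\subset\TT$ is
\[
c_\mu(U)=\inf\{\|g\|_2^2+\cD_\mu(Hg): g\ge0,\ g\ge1\text{ a.e. on }U\},
\]
and $c_\mu$ is extended to all sets by outer regularity. Set
\[
\cZ(f)=\{\zeta\in\TT:\lim_{r\to1}f(r\zeta)=0\},\qquad
\underline\cZ(f)=\{\zeta\in\TT:\liminf_{z\to\zeta}|f(z)|=0\},
\]
and $\cM_\mu(E)=\{g\in\cD(\mu):c_\mu(E\setminus\cZ(g))=0\}$. A cyclic function $f$ is outer and satisfies $c_\mu(\cZ(f))=0$. The \emph{Brown--Shields conjecture for $\cD(\mu)$} is the converse statement.

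In $\cD$, an outer function is cyclic if $\underline\cZ(f)$ is countable \cite{HS,RS3}. El-Fallah, Kellay and Ransford \cite{EKR1,EKR2} treated uncountable sets $\underline\cZ(f)$ under conditions on the measure of their neighborhoods. For $\mu$ on $\TT$, the main theorem of \cite{EEK} proves the conjecture for those $f$ for which $\supp\mu\cap\underline\cZ(f)$ is countable. This was extended to measures on $\DD$ by Bahajji-El Idrissi, El-Fallah, Elmadani and Hanine \cite{BEEH}. Other sufficient conditions, and results for special measures, are in \cite{AR,EEL,EL,G}. On the negative side, Malman \cite{Ma} refined the example of \cite{CFG} to obtain smooth counterexamples in $\cD$.

Call $E\subset\TT$ \emph{porous} if there is $c>0$ such that every arc $I$ contains an open arc of length $c|I|$ disjoint from $E$. Call $E$ \emph{$\sigma$-porous} if it is a countable union of such sets. (This is the uniform, or lower, notion of porosity.) Countable sets and the middle-thirds Cantor set are examples. Finally, put
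\[
V_\mu(\zeta)=\int\frac{d\mu(x)}{|x-\zeta|^2},\qquad
\Sigma_\mu=\{\zeta\in\TT:V_\mu(\zeta)=\infty\}\subset\supp\mu\cap\TT.
\]

\begin{theor}\label{T1}
Let $\mu$ be a finite positive measure on $\overline\DD$, and let $f\in\cD(\mu)$ be such that $\Sigma_\mu\cap\cZ(f)$ is $\sigma$-porous. Then $f$ is cyclic if and only if $f$ is outer and $c_\mu(\cZ(f))=0$.
\end{theor}

Compared with \cite{EEK,BEEH}, countability is weakened to $\sigma$-porosity, and only radial zeros are counted. For instance, an outer function without radial zeros is always cyclic. The description of invariant subspaces extends in the same way.

\begin{theor}\label{T2}
If $f\in\cD(\mu)$ is outer and $E=\Sigma_\mu\cap\cZ(f)$ is $\sigma$-porous, then $[f]=\cM_\mu(E)$. If $\Sigma_\mu$ is $\sigma$-porous, then every nonzero closed invariant subspace has the form $\Theta H^2\cap\cM_\mu(E)$, with $\Theta$ inner and $E\subset\Sigma_\mu$ Borel.
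\end{theor}

No larger class of Borel sets will do. Recall that a closed set $X$ with more than one point is \emph{uniformly perfect} if, for some $c>0$, it meets $\{x:cr\le|x-\zeta|\le r\}$ whenever $\zeta\in X$ and $0<r<\operatorname{diam}X$.

\begin{theor}\label{T3}
Let $E\subset\TT$ be a Borel set that is not $\sigma$-porous. There are a compact set $K\subset E$, a purely atomic measure $\mu$ with $c_\mu(K)=0$, and a noncyclic outer function $f\in\cD(\mu)$ with $\cZ(f)=\underline\cZ(f)=K$. One can take $\mu$ on $\TT$, and even on any given uniformly perfect set $X$ with $E\subset X\subset\TT$. Alternatively, one can take $\mu$ on $\DD$ with $\supp\mu\cap\TT=K$.
\end{theor}

Thus, for a closed set $X\subset\TT$, \emph{the conjecture holds for all $\mu$ with $\supp\mu\cap\TT\subset X$ if and only if $X$ is $\sigma$-porous}. For uniformly perfect $X$, the same equivalence holds for the measures on $X$.

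For Lebesgue measure itself we can go further.

\begin{theor}\label{T4}
Let $f\in\cD$ be outer with $c_m(\cZ(f))=0$. Suppose that $\cZ(f)\subset E_1\cup E_2$, where
\begin{enumerate}
\item for each $\zeta\in E_1$ there is $\beta<1$ such that $\log^+(1/|f(r\zeta)|)=O((1-r)^{-\beta})$;
\item $E_2$ is a countable union of compact sets $K$, each with $\log\dist(\cdot,K)\in L^q(\TT)$ for some $q>1$.
\end{enumerate}
Then $f$ is cyclic. In particular, this is so if $\log|f|\in L^q(\TT)$ for some $q>1$, or if $\cZ(f)$ has packing dimension less than $1$.
\end{theor}

This contains \cite[Theorem 1.1]{EKR2}. The examples of \cite{CFG,Ma} show that neither $\beta=1$ nor $q=1$ can be allowed.

Section 2 contains the background. In Section 3 we attach a Choquet capacity to each outer function; it replaces the Banach algebra arguments of \cite{EEK}. Sections 4 to 7 are devoted to Theorems \ref{T1} to \ref{T4}. In Section 8 we show that the conjecture fails for every measure on $\TT$ that is not singular.

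\section{Background on Dirichlet type spaces}

For the following facts, see \cite{Ri,RS1,RS2,G,EKMR} when $\mu$ is on $\TT$, and \cite{Al,BEEH} in general.

\begin{theo}\label{known}
\begin{enumerate}
\item $\cD(\mu)$ is a Hilbert space, the shift is bounded on it, and the polynomials are dense. Passing to the outer factor does not increase $\cD_\mu$.
\item The capacity $c_\mu$ is countably subadditive, and each $\cM_\mu(E)$ is a closed invariant subspace. Cyclic functions $f$ are outer and satisfy $c_\mu(\cZ(f))=0$.
\item Every nonzero closed invariant subspace equals $\Theta H^2\cap[g]$, where $\Theta$ is its greatest common inner divisor and $g\in\cD(\mu)$ is bounded and outer.
\end{enumerate}
\end{theo}

A bounded sequence in $\cD(\mu)$ that converges pointwise on $\DD$ converges weakly. The next lemma is also well known.

\begin{lem}\label{basic}
For $x\in\overline\DD$ and $0<r<1$,
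\begin{equation}\label{rad}
\cD_{rx}(f)\le4\cD_x(f),\qquad \cD_x(f)\le\liminf_{r\to1}\cD_{rx}(f).
\end{equation}
If $\cD_x(g)<\infty$ and $k\in H^\infty$, then, with $0\cdot\infty=0$,
\begin{equation}\label{prod}
\cD_x(gk)\le2\|k\|_\infty^2\cD_x(g)+2|g(x)|^2\cD_x(k).
\end{equation}
If $f,g\in\cD(\mu)$ and $|g|\le C|f|$ on $\DD$, then $g\in[f]$.
\end{lem}

\begin{proof}
For $w=rx$ we have $Q_wf=Q_xf+(w-x)Q_wQ_xf$, and $Q_w$ has norm at most $1/(1-|w|)$ on $H^2$. This gives the first inequality. A weak limit $k$ of $Q_{rx}f$ satisfies $f=\mathrm{const}+(z-x)k$, which gives the second. The identity $Q_x(gk)=kQ_xg+g(x)Q_xk$ gives \eqref{prod}.

Finally, let $k=g/f$ and $k_r(z)=k(rz)$. The same identity shows that $\int|f(x)|^2\cD_x(k)\,d\mu<\infty$. Since $\cD_x(k_r)\le\cD_{rx}(k)\le4\cD_x(k)$, the functions $k_rf\in[f]$ are bounded in $\cD(\mu)$. They tend weakly to $g$.
\end{proof}

For $a\ge0$ and $b>0$, set $\Phi(a,b)=b^2-a^2-2a^2\log(b/a)$, with $\Phi(0,b)=b^2$. This function is homogeneous of degree two, and it decreases when either argument moves towards the other. Moreover $\partial_a\partial_b\Phi\le0$ and
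\begin{equation}\label{Phi}
\Phi(a,b)\asymp(a-b)^2\big(1+\log^+(a/b)\big).
\end{equation}
Let $p\ge0$ be a Borel function on $\overline\DD$ with $p,\ \log p$ in $L^2(\TT),\ L^1(\TT)$ respectively. We denote by $O_p$ the outer function with modulus $p$ on $\TT$ and $O_p(0)>0$. The following form of the Richter--Sundberg formula appears in \cite{BEEH} for interior points.

\begin{lem}\label{energy}
For every $x\in\overline\DD$,
\[
\cD_x(O_p)\le\int_\TT\frac{\Phi(p(x),p(y))}{|x-y|^2}\,dm(y),
\]
with equality if $\cD_x(O_p)<\infty$ and $p(x)=|O_p(x)|$.
\end{lem}

\begin{proof}
For $x\in\DD$ and $a\ge0$, a direct computation gives
\[
P[\Phi(a,p)](x)=(1-|x|^2)\cD_x(O_p)+\Phi(a,|O_p(x)|).
\]
For $x\in\TT$, apply this at $rx$ with $a=p(x)$, and use \eqref{rad} and $|y-rx|^2\ge r|y-x|^2$. The equality on $\TT$ is \cite[Theorem 3.1]{RS1}.
\end{proof}

For outer $g,h$, let $g\wedge h$ and $g\vee h$ be the outer functions with boundary moduli $\min(|g|,|h|)$ and $\max(|g|,|h|)$. Lemma \ref{energy} and $\partial_a\partial_b\Phi\le0$ give
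\begin{equation}\label{sub}
\cD_x(g\wedge h)+\cD_x(g\vee h)\le\cD_x(g)+\cD_x(h).
\end{equation}

We need two kinds of cut-off functions. For $\zeta\in\TT$, $0<t\le1$ and $x\in\overline\DD$, put
\[
\Pi_{\zeta,t}(x)=\frac{t}{t^2+|x-\zeta|^2},\qquad
\chi_{\zeta,t}(x)=\min\Big(1,\Big(\frac{|x-\zeta|}{t}-3\Big)^+\Big).
\]
On $\TT$, the function $\Pi_{\zeta,t}$ is comparable to the Poisson kernel at $(1-t)\zeta$.

\begin{lem}\label{cut}
Let $p,\chi:\overline\DD\to[0,1]$, let $\tilde p=\max(p,\chi)$, and suppose $p(y)>0$. Then
\begin{equation}\label{cut1}
\Phi(\tilde p(x),\tilde p(y))\le\Phi(p(x),p(y))+C|\chi(x)-\chi(y)|^2\log\frac e{p(y)}.
\end{equation}
The left side vanishes if $\chi(x)=\chi(y)=1$ or $p(x)=p(y)=1$. If $\chi=\min_j\chi_{\zeta_j,t_j}$, then
\begin{equation}\label{cut2}
\frac{|\chi(x)-\chi(y)|^2}{|x-y|^2}\le C\sum_j\Pi_{\zeta_j,t_j}(x)\,\Pi_{\zeta_j,t_j}(y).
\end{equation}
\end{lem}

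\begin{proof}
Let $w\in\{x,y\}$ be a point where $\tilde p$ is the larger. If $\tilde p(w)=p(w)$, the monotonicity of $\Phi$ gives \eqref{cut1}. Otherwise $|\tilde p(x)-\tilde p(y)|\le|\chi(x)-\chi(y)|$, and we use \eqref{Phi}. It suffices to prove \eqref{cut2} for one function $\chi_{\zeta,t}$. The left side is then at most $2/(t^2+|x-y|^2)$, and it vanishes unless $x$ or $y$ is within $4t$ of $\zeta$.
\end{proof}

\begin{lem}\label{logcut}
Let $\zeta\in\TT$, $0<R<R'\le1$, $\Lambda=\log(R'/R)$, and
\[
\varphi(z)=\frac1\Lambda\int_R^{R'}\frac{1-\bar\zeta z}{t+1-\bar\zeta z}\,\frac{dt}t .
\]
Then $\varphi$ is outer, $|\varphi(z)|\le\min(1,|z-\zeta|/\Lambda R)$, $\varphi(0)\ge1-R'/\Lambda$, and
\[
\cD_x(\varphi)\le\frac\pi{\Lambda^2}\int_R^{R'}\Pi_{\zeta,t}(x)\,\frac{dt}t .
\]
If $\Lambda\ge4$ and $\int\Pi_{\zeta,t}\,d\mu\le B$ for $R\le t\le R'$, then the arc $\{y\in\TT:|y-\zeta|<2R\}$ has capacity at most $C(1+B)/\Lambda$.
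\end{lem}

\begin{proof}
The first three assertions follow from $\re(1-\bar\zeta z)>0$. Let $e_t=1/(t+1-\bar\zeta z)$. Then $1-\varphi=\Lambda^{-1}\int_R^{R'}e_t\,dt$ and $Q_xe_t=\bar\zeta e_t(x)e_t$. Also $0<\langle e_t,e_s\rangle_{H^2}\le1/(t+s)$. Hilbert's inequality gives the bound for $\cD_x(\varphi)$, as well as $\|1-\varphi\|_2^2\le\pi/\Lambda^2$. For the capacity, use the test function $2\re(1-\varphi)$.
\end{proof}

\section{A capacity attached to an outer function}

In this section $f\in\cD(\mu)$ is a fixed outer function. For compact $K\subset\TT$, let $\cA_f(K)$ be the set of $h\in\cD(\mu)$ such that, for some constant $C$, we have $|h|\le C|f|$ a.e.\ on a neighborhood of $K$. Its closure $\overline{\cA_f(K)}$ is an invariant subspace, and $\overline{\cA_f(\TT)}=[f]$ by Lemma \ref{basic}. Define
\[
J(h)=\|h\|_\mu^2-1-2\log|h(0)|,\qquad \gamma_f(K)=\inf\{J(h):h\in\cA_f(K)\}.
\]

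\begin{lem}\label{choquet}
The function $\gamma_f$ extends to a countably subadditive set function such that $\gamma_f(B)=\sup\{\gamma_f(K):K\subset B\text{ compact}\}$ for every Borel set $B$. For compact $K$, the following are equivalent:
\begin{enumerate}
\item $\gamma_f(K)=0$;
\item $1\in\overline{\cA_f(K)}$;
\item there are outer $h_n\in\cA_f(K)$ with $|h_n|\le1$ and $\|h_n-1\|_\mu\to0$;
\item there are $h_n\in\cA_f(K)$ with $|h_n|\le1$, $h_n(0)\to1$ and $\sup_n\cD_\mu(h_n)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $J(h)=\|h-h(0)\|_\mu^2+(|h(0)|^2-1-\log|h(0)|^2)\ge0$. Passing to the outer factor does not increase $J$. For outer $g,h$, \eqref{sub} gives
\[
J(g\wedge h)+J(g\vee h)\le J(g)+J(h).
\]
In particular $J(h\wedge1)\le J(h)$, so (1) implies (3). The implications $(3)\Rightarrow(4)\Rightarrow(2)\Rightarrow(1)$ are immediate, the second by weak convergence.

If $g\in\cA_f(K)$ and $h\in\cA_f(K')$ are outer, then $g\wedge h\in\cA_f(K\cup K')$ and $g\vee h\in\cA_f(K\cap K')$. Hence
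\[
\gamma_f(K\cup K')+\gamma_f(K\cap K')\le\gamma_f(K)+\gamma_f(K').
\]
Also $\gamma_f$ is finite and increasing, and $\gamma_f(\emptyset)=0$. It is right continuous, because $h\in\cA_f(K)$ belongs to $\cA_f(K')$ for all compact $K'$ in a neighborhood of $K$. By Choquet's theorem \cite{Ch}, \cite[Chapter III]{DM}, a set function with these properties extends to a countably subadditive capacity for which Borel sets are capacitable.
\end{proof}

\begin{lem}\label{nonzero}
Let $0<\delta<1$, and let $K$ be a compact set on which $\limsup_{r\to1}|f(r\zeta)|>\delta$. Then $\gamma_f(K)=0$.
\end{lem}

\begin{proof}
Put $\sigma=\delta/2e$, fix $0<\tau<\sigma/2$, and let $p=\min(1,|f|/\tau)$ on $\overline\DD$. Let $0<\eta<1$. By Vitali's lemma there are finitely many disjoint open discs $B(\zeta_j,t_j)$, with $\zeta_j\in K$ and $t_j<\eta$, whose triples cover $K$, and such that $|f(z_j)|>\delta$ at $z_j=(1-t_j)\zeta_j$.

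Let $\chi=\min_j\chi_{\zeta_j,t_j}$ and $h=O_{\max(p,\chi)}$. Then $|h|\le1$, and $|h|\le|f|/\tau$ near $K$. Also $h(0)\ge O_p(0)$, which tends to $1$ as $\tau\to0$. It therefore suffices to bound $\cD_\mu(h)$ independently of $\tau$, when $\eta$ is small enough. We integrate the two terms of \eqref{cut1} against $|x-y|^{-2}dm(y)\,d\mu(x)$.

The first term has integral at most $\tau^{-2}\cD_\mu(f)<\infty$, and it is needed only when $x$ or $y$ is within $4\eta$ of $K$. As $\eta\to0$, its contribution tends to the integral over the pairs with $x\in K$ or $y\in K$. For almost every such pair, $\max(|f(x)|,|f(y)|)\ge\delta$. Monotonicity and homogeneity then give $\Phi(p(x),p(y))\le\delta^{-2}\Phi(|f(x)|,|f(y)|)$. So the limit is at most $\delta^{-2}\cD_\mu(f)$.

For the second term, fix $x$ with $\cD_x(f)<\infty$. We show that its contribution is at most $C\cD_x(f)$, with $C=C(\delta)$. Suppose first that $|f(x)|>\sigma$. Then $p(x)=1$, so only points $y$ with $|f(y)|<\tau$ matter. For these, $\log(e/p(y))\le C\Phi(|f(x)|,|f(y)|)$, as required.

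Suppose now that $|f(x)|\le\sigma$, and let $u=\log^+(|f|/2\sigma)$ on $\TT$. Since $f$ is outer and $|f(z_j)|>2e\sigma$,
\[
P[u](z_j)\ge1+P[\log^+(2\sigma/|f|)](z_j)\ge P[\log(e/p)](z_j)\ge1 .
\]
Moreover $u(y)\le C|f(y)-f(x)|^{1/4}=C|y-x|^{1/4}|Q_xf(y)|^{1/4}$. The Poisson integral of $|y-x|^{1/2}$ at $z_j$ is at most $C(t_j+|x-\zeta_j|)^{1/2}$. So the Cauchy--Schwarz inequality yields
\[
P[\log(e/p)](z_j)\le P[u](z_j)^8\le C(t_j^2+|x-\zeta_j|^2)\,P[|Q_xf|](z_j)^2 .
\]
By \eqref{cut2}, the contribution of the second term is at most $C\sum_jt_jP[|Q_xf|](z_j)^2$. The arcs $B(\zeta_j,t_j)\cap\TT$ are disjoint, so the maximal theorem bounds this sum by $C\|Q_xf\|_2^2=C\cD_x(f)$.
\end{proof}

From now on we write $d_K=\dist(\cdot,K)$.

\begin{lem}\label{offsupp}
If $K$ is compact, $m(K)=0$ and $V_\mu\le A$ on $K$, then $\gamma_f(K)=0$.
\end{lem}

\begin{proof}
Let $p=\min(1,|f|)$, $\chi=\min(1,(d_K/t-3)^+)$ and $h=O_{\max(p,\chi)}$. For $y\in\TT$, let $\zeta_y$ be a nearest point of $K$. If $\chi(x)\ne\chi(y)$, then $d_K(y)\le4t+|x-y|$, so $|x-\zeta_y|\le4t+2|x-y|$. Hence
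\[
\frac{|\chi(x)-\chi(y)|}{|x-y|}\le\frac6{|x-\zeta_y|}.
\]
By \eqref{cut1}, $\cD_\mu(h)\le\cD_\mu(f)+CA\int\log(e/p)\,dm$. Also $|h|\le|f|$ near $K$, and $h(0)\to1$ as $t\to0$.
\end{proof}

These lemmas give a substitute for the conjecture that is valid for every measure.

\begin{prop}\label{crit}
An outer function $f\in\cD(\mu)$ is cyclic if and only if $\gamma_f(\Sigma_\mu\cap\cZ(f))=0$.
\end{prop}

\begin{proof}
The function $f$ is cyclic if and only if $\gamma_f(\TT)=0$. The complement of $\Sigma_\mu\cap\cZ(f)$ is the union over $n\geq2$ of the Borel sets $\{\limsup_r|f(r\zeta)|>1/n\}$ and $\cZ(f)\cap\{V_\mu\le n\}$. Since $m(\cZ(f))=0$, these sets are $\gamma_f$-null by the three preceding lemmas.
\end{proof}

\begin{lem}\label{transfer}
Let $g\in\cD(\mu)\cap H^\infty$. If $\gamma_f(K)=0$ when $\gamma_f$ is computed for the measure $|g|^2\mu$, then $g\in\overline{\cA_f(K)}$ in $\cD(\mu)$.
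\end{lem}

\begin{proof}
Take $h_n$ as in Lemma \ref{choquet}(3) for $|g|^2\mu$. By \eqref{prod}, the functions $gh_n$ lie in $\cA_f(K)$ and are bounded in $\cD(\mu)$. They tend weakly to $g$.
\end{proof}

A nonempty compact set $K\subset\TT$ is a \emph{Carleson set} if $\log d_K\in L^1(\TT)$. We then put $F_K=O_{d_K}$. By \eqref{Phi} and Lemma \ref{energy}, $\cD_x(F_K)\le C\int\log(2e/d_K)\,dm$, so $F_K$ belongs to every $\cD(\mu)$. We have $|F_K|\le d_K$ on $\DD$ and $\cZ(F_K)=\underline\cZ(F_K)=K$. The next lemma is a version of an idea of Korenblum \cite{Ko}; see also \cite{EKR2}.

\begin{lem}\label{koren}
If $K$ is a Carleson set and $F_K$ is cyclic in $\cD(\mu)$, then $\gamma_f(K)=0$.
\end{lem}

\begin{proof}
For $\nu=|F_K|^2\mu$ we have $V_\nu\le\mu(\overline\DD)$ on $K$. By Lemmas \ref{offsupp} and \ref{transfer}, the invariant subspace $\overline{\cA_f(K)}$ contains $F_K$. Hence it contains $1$.
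\end{proof}

\section{Cyclicity in $\cD(\mu)$}

We first show that a BMO condition makes the logarithm in \eqref{Phi} harmless.

\begin{lem}\label{bmo}
Let $g$ be bounded and positive a.e.\ on $\TT$, with $\|\log g\|_{\mathrm{BMO}}\le A$. Then, for $x\in\DD$ and $s\in\mathbb R$,
\[
\cD_x(O_g)\le C(A)\int_\TT\frac{|g(y)-s|^2}{|x-y|^2}\,dm(y).
\]
\end{lem}

\begin{proof}
After multiplication by $1-|x|^2$, both sides are conformally invariant. So is the BMO seminorm, up to an absolute factor. We may thus assume that $x=0$, and also that $1$ is a median of $g$. A median differs from the mean by at most the standard deviation, so $\int(g-1)^2\,dm\le2\int(g-s)^2\,dm$. With $v=-\log g$, Lemma \ref{energy} gives
\[
\cD_0(O_g)\le\int\Phi(1,g)\,dm\le C\int(g-1)^2\,dm+C\int(v-1)^+\,dm .
\]
The set $E=\{v>1\}$ satisfies $m(E)\le1/2$ and $m(E)\le C\int(g-1)^2\,dm$. Consider the maximal dyadic arcs $I$ having a half in which $E$ has density greater than $1/2$. They are disjoint and cover almost all of $E$, and $m(I)/4<m(E\cap I)\le m(I)/2$. Since $v\le1$ on half of $I$, the mean of $v$ on $I$ is at most $1+2A$. Hence $\int_I(v-1)^+\,dm\le3A\,m(I)$. Summing, we get $\int(v-1)^+\,dm\le12A\,m(E)$.
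\end{proof}

\begin{prop}\label{porous}
Let $K\ne\emptyset$ be compact and porous, with $c_\mu(K)=0$. Then $K$ is a Carleson set and $F_K$ is cyclic in $\cD(\mu)$.
\end{prop}

\begin{proof}
Iterating the definition of porosity gives the standard estimate
\begin{equation}\label{por}
m(\{y\in I:d_K(y)<\lambda|I|\})\le C\lambda^a\,m(I)\qquad(0<\lambda<1)
\end{equation}
for all arcs $I$ and some $a>0$. In particular $K$ is a Carleson set.

Truncating test functions for the capacity, we obtain $g_n:\TT\to[0,1]$ that vanish near $K$ and satisfy $\|1-g_n\|_2^2+\cD_\mu(Hg_n)\to0$. We may assume $g_n\not\equiv0$. Define
\[
\psi(x)=(1-d_K(x)/4)\,x,\qquad \tilde g_n=P[g_n]\circ\psi,\qquad h_n=O_{\tilde g_n}.
\]
The map $\psi$ is $2$-Lipschitz on $\overline\DD$. Since $g_n$ vanishes near $K$, we have $\tilde g_n\le C_nd_K$ on $\TT$.

Given a closed arc $I$, let $y_I$ maximize $d_K$ on $I$. By porosity $d_K(y_I)\ge c|I|$. So Harnack's inequality gives, for $y\in I\setminus K$,
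\[
|\log\tilde g_n(y)-\log\tilde g_n(y_I)|\le C+\log\frac{d_K(y_I)}{d_K(y)}\le C+\log\Big(1+\frac{|I|}{d_K(y)}\Big).
\]
By \eqref{por}, the functions $\log\tilde g_n$ are bounded in BMO.

Let $x\in\DD$ and $G=Hg_n$. Then
\[
|\tilde g_n(y)-\tilde g_n(x)|\le|G(\psi(y))-G(\psi(x))|\le2|x-y|\sup_{r<1}|Q_{\psi(x)}G(ry)| .
\]
Lemma \ref{bmo}, the maximal theorem and \eqref{rad} give
\[
\cD_x(h_n)\le C\cD_{\psi(x)}(G)\le4C\cD_x(G).
\]
By \eqref{rad} again, the inequality $\cD_x(h_n)\le C'\cD_x(G)$ extends to $x\in\TT$. Thus $\cD_\mu(h_n)\to0$. Taking $x=0$ gives $\|h_n\|_2^2-h_n(0)^2\to0$. Since $\tilde g_n\to1$ boundedly on $\TT\setminus K$, we get $h_n(0)\to1$. Finally $|h_n|\le C_n|F_K|$, so $1\in[F_K]$.
\end{proof}

\subsection*{Proof of Theorem \ref{T1}}
Necessity is part of Theorem \ref{known}. For sufficiency, we assume only that $f$ is outer and that $E=\Sigma_\mu\cap\cZ(f)$ is $\sigma$-porous with $c_\mu(E)=0$. The closure of a porous set is porous, so $E\subset\bigcup_nK_n$ with $K_n$ compact and porous. By Proposition \ref{porous} and Lemma \ref{koren}, every compact subset of $E\cap K_n$ is $\gamma_f$-null. Lemma \ref{choquet} gives $\gamma_f(E)=0$, and $f$ is cyclic by Proposition \ref{crit}. \qed

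\section{Invariant subspaces of $\cD(\mu)$}

As in \cite{RS2,BEEH}, we reduce the problem to cyclicity by changing the measure.

\subsection*{Proof of Theorem \ref{T2}}
The subspace $\cM_\mu(E)$ contains the outer function $f$. By Theorem \ref{known}, it equals $[g]$ for some outer $g$ with $|g|\le1$. We must show that $g\in[f]$. Put $\nu=|g|^2\mu$.

For $p=\min(1,|g|/\tau)$, the homogeneity and monotonicity of $\Phi$ give
\[
|g(x)|^2\,\Phi(p(x),p(y))\le\Phi(|g(x)|,|g(y)|).
\]
Hence $\cD_\nu(O_p)\le\cD_\mu(g)$. Also $|O_p|\le|g|/\tau$, and $O_p(0)\to1$ as $\tau\to0$. So $g$ is cyclic in $\cD(\nu)$, and therefore $c_\nu(\cZ(g))=0$.

Since $c_\nu\le c_\mu$ and $c_\mu(E\setminus\cZ(g))=0$, we obtain $c_\nu(E)=0$. As $\Sigma_\nu\cap\cZ(f)\subset E$, the proof of Theorem \ref{T1} shows that $f$ is cyclic in $\cD(\nu)$. Lemma \ref{transfer}, with $K=\TT$, gives $g\in[f]$. The second assertion follows from the first and Theorem \ref{known}(3). \qed

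\section{Optimality of $\sigma$-porosity}

The idea of propagating smallness from one generation of a Cantor set to the previous one comes from \cite{CFG,Ma}. Here we have no control on the lengths of the arcs, and we compensate by adapting the measure.

We shall use the following observation. Let $u\ge0$ be harmonic on $\DD$. Let $I$ be an arc with $|I|\le1/2$, divided into $N\ge2$ equal parts $Q$. Suppose that, for at least $N/4$ of the parts, $u((1-r)\xi)\ge T$ for some $\xi\in Q$ and some $r\in[|Q|/20,|Q|]$. Then
\begin{equation}\label{avg}
u((1-|I|)\zeta)\ge c_0T\qquad(\zeta\in I),
\end{equation}
with $c_0>0$ absolute. This follows from Harnack's inequality and the Poisson formula on the circle of radius $1-|Q|$.

\subsection*{Proof of Theorem \ref{T3}}
A theorem of Solecki \cite{So} states that if an analytic set cannot be covered by countably many members of a given family of closed sets, then it has a $G_\delta$ subset with the same property. Apply it to $E$ and the closed porous sets. From the resulting $G_\delta$ set, remove all relatively open $\sigma$-porous subsets. What remains is a nonempty set $G=\bigcap_{k\ge0}W_k\subset E$, with $W_k$ open, which has no nonempty relatively open porous subset. In particular $G$ has no isolated points.

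Call a closed arc \emph{$N$-full} if each of its $3N$ equal parts has a point of $G$ in its interior. Every open arc that meets $G$ contains arbitrarily short $N$-full arcs. Indeed, otherwise a portion of $G$ would be porous.

\smallskip
\emph{Construction.} Let $A$ be a large absolute constant, and put
\[
n_0=1,\qquad L_k=e^{kn_k},\qquad N_k=\lceil e^{AL_k}\rceil,\qquad n_{k+1}=n_kN_k .
\]
We construct families $\cI_k$ of $n_k$ disjoint $N_k$-full arcs in $W_k$, and points $\zeta_I\in G\cap I$. For $k\geq1$ we attach a finitely atomic measure $\mu_I$ to each $I\in\cI_k$. The family $\cI_0$ consists of one short arc $I_0$.

Given $\cI_{k-1}$, divide each of its arcs into $N_{k-1}$ equal parts $Q$. Inside the middle third of each $Q$, choose a point of $G$ that is not one of the atoms already placed. Near this point choose an $N_k$-full arc $I\subset W_k$, also in the middle third, and call it a child. We can fix $\rho_k>0$, with $\rho_k\le|Q|/10$ for all $Q$, so that the children lie at distance at least $\rho_k$ from the earlier atoms and can still be taken arbitrarily short. We take them so short that
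\[
t_I:=\sqrt{L_k}\,|I|\le\min(\rho_k^2,|Q|/20),\qquad \sum_{I\in\cI_k}|I|\log(N_k/|I|)\le2^{-k}.
\]

For a child $I\subset Q$, let $r_j=2^jt_I$ for $0\le j\le n$, where $|Q|/20<r_n\le|Q|/10$. Choose $x_j\in X$ with $cr_j\le|x_j-\zeta_I|\le r_j$. For the alternative statement, take $x_j=(1-r_j)\zeta_I$ instead. Set
\[
\mu_I=\sum_{j=0}^nr_jw_j\,\delta_{x_j},\qquad w_j=2^{\min(j,\,n-j)/2}.
\]
Then $\mu_I$ has mass at most $C|Q|$, and $\sum_j1/w_j\le C$. The measures attached to the strict descendants of an arc $I$ have total mass at most $C|I|$. Let
\[
\mu=\sum_I\mu_I,\qquad K=\bigcap_k\bigcup_{I\in\cI_k}I\subset G.
\]
The measure $\mu$ is finite, and in the alternative case $\supp\mu\cap\TT=K$.

Removing its children from $I\in\cI_k$ leaves $N_k+1$ arcs disjoint from $K$. On their union, $\log(2/d_K)$ has integral at most $C|I|\log(N_k/|I|)$. As $m(K)=0$, it follows that $K$ is a Carleson set. We take $f=F_K$.

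\smallskip
\emph{The capacity of $K$.} Let $I\in\cI_k$ be the child in $Q$, and let $|I|\le t\le t_I$. We claim that $\int\Pi_{\zeta_I,t}\,d\mu\le C$. The measure $\mu_I$ contributes at most $Ct\sum_jw_j/r_j\le C$. The descendants of $I$ contribute at most $C|I|/t\le C$.

The atoms attached to $I$ and its descendants lie within $|Q|/10$ of $\zeta_I$. They are therefore at distance at least $\rho_k$ from the other arcs of $\cI_k$. The same holds for every arc of $\cI_k$, so all the remaining atoms are at distance at least $\rho_k$ from $\zeta_I$. They contribute at most $Ct/\rho_k^2\le C$, which proves the claim. Lemma \ref{logcut} now gives $c_\mu(I)\le C/\log L_k$. Hence $c_\mu(K)\le C/k$ for all large $k$, and $c_\mu(K)=0$.

\smallskip
\emph{Noncyclicity.} Let $h$ be outer with $|h|\le1$, $|h|\le C_h|F_K|$ and $\cD_\mu(h)\le1$. Put $u=\log(1/|h|)$. We claim that
\begin{equation}\label{dom}
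u((1-|I|)\zeta_I)\ge L_k\qquad(I\in\cI_k,\ k\ge0).
\end{equation}
For $k=0$, this prevents such functions $h$ from tending to $1$. By Lemma \ref{choquet}(3), it follows that $F_K$ is not cyclic.

Each of the $N_k$ parts $Q$ of $I\in\cI_k$ contains a point $\xi\in K$, and $|h((1-|Q|)\xi)|\le C_h/N_k$. By \eqref{avg}, the claim holds for all large $k$, provided that $c_0A\ge2$.

Now assume \eqref{dom} for some $k\ge1$. Let $I\in\cI_k$ and $z_j=(1-r_j)\zeta_I$. Harnack's inequality gives $u(z_0)\ge L_k|I|/2t_I$, so
\[
|h(z_0)|^2\le e^{-\sqrt{L_k}}\le1/N_{k-1}.
\]
Since $|h(z)-h(x)|^2\le|z-x|^2\cD_x(h)/(1-|z|)$, we have $|h(z_{j+1})-h(z_j)|^2\le Cr_j\cD_{x_j}(h)$. The Cauchy--Schwarz inequality and $\sum_j1/w_j\le C$ give
\[
|h(z_n)|^2\le\frac2{N_{k-1}}+C\cD_{\mu_I}(h).
\]
Sum this over the $N_{k-1}$ children of an arc $\hat I\in\cI_{k-1}$. For at least half of them we get $|h(z_n)|^2\le C/N_{k-1}$, with $C$ absolute. By \eqref{avg},
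\[
u((1-|\hat I|)\zeta_{\hat I})\ge\tfrac12c_0(AL_{k-1}-\log C)\ge L_{k-1}
\]
if $A$ is large enough. Downward induction proves \eqref{dom}. \qed

\section{Cyclicity in the classical Dirichlet space}

In this section $\mu=m$, the function $f\in\cD$ is outer, and $p=\min(1,|f|)$. The next proof cuts $f$ off along a randomly chosen level set of an equilibrium potential.

\begin{prop}\label{growth}
Let $K$ be compact with $c_m(K)=0$. Suppose that, for some $A>0$ and $0<\varepsilon\le1/8$,
\begin{equation}\label{gr}
P[\log(e/p)]((1-t)\zeta)\le At^{-1+8\varepsilon}\qquad(\zeta\in K,\ 0<t\le1).
\end{equation}
Then $\gamma_f(K)=0$.
\end{prop}

\begin{proof}
Constants may depend on $A$ and $\varepsilon$. Let $\eta>0$ be small. Cover a neighborhood of $K$ by a finite union of closed arcs of small logarithmic capacity. A multiple $\theta$ of its equilibrium measure has mass at most $\eta$, and its potential
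\[
U(z)=\int\log\frac2{|\xi-z|}\,d\theta(\xi)
\]
is continuous on $\overline\DD$, with $0\le U\le1$, $U=1$ on $K$, and $\int_\DD|\nabla U|^2\,dA\le C\eta$. We shall use the estimates
\begin{equation}\label{pot}
\partial_rU(r\zeta)\le P[\theta](r\zeta)\quad(r\ge\tfrac12),\qquad
(1-|z|)\,P[\theta](z)\log\frac1{1-|z|}\le C.
\end{equation}
The first follows from $2r\,\partial_rU=P[\theta]-\theta(\TT)$. The second follows from $U\le1$ and the inequality $(t/s)^2\log(1/t)\le1+\log(2/s)$ for $t\le s\le2$.

\smallskip
\emph{A random cover.} For a dyadic arc $I$ of generation $n$, put $t_I=m(I)=2^{-n}$, and let $z_I$ be $1-t_I$ times its center. If $I$ meets $K$, set
\[
M(I)=\sup\{U((1-t_I)\zeta):\zeta\in K\cap I\}.
\]
Choose $\lambda$ uniformly in $[1/3,2/3]$, and \emph{select} the maximal arcs with $M(I)>\lambda$. They form a finite cover of $K$. Since $M(I)\le\eta\log(2/t_I)$, their generations are at least $c/\eta$. Each selected $I$ contains a point $\zeta_I\in K$ such that $U((1-t)\zeta_I)=\lambda$ for some $t\in[t_I,2t_I]$.

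Let $\hat I$ be the parent of $I$. By \eqref{pot} and Harnack's inequality, $I$ is selected with probability at most
\[
3(M(I)-M(\hat I))^+\le Ct_IP[\theta](z_I).
\]
Let $J$ be a dyadic arc of generation $k\le n$. The expected number of selected arcs of generation $n$ in $J$ is then at most
\begin{equation}\label{count}
C\int_JP[\theta]((1-2^{-n})y)\,dm(y)\le Ct_JP[\theta](z_J).
\end{equation}
This is at most $C\eta$ if $J=\TT$, and at most $C/k$ if $k\ge1$, by \eqref{pot}. In particular $X_1=\sum_{I\text{ selected}}t_I^\varepsilon$ has expectation at most $C\eta$.

\smallskip
\emph{The test function.} Let $g$ be the outer function with modulus $\min(1,3|U-\lambda|)$ on $\TT$ and $g(0)>0$. The integral $\int_{1/3}^{2/3}\log^+(1/|b-\lambda|)\,d\lambda$ is bounded uniformly in $b$. So \eqref{Phi}, Lemma \ref{energy} and Douglas' formula show that $\cD_m(g)$ has expectation at most $C\eta$. Treating separately the sets $\{U\le1/6\}$ and $\{U>1/6\}$, we see that $\log(1/g(0))$ has expectation at most $C\int U\,dm\le C\eta$. Put $X_2=\cD_m(g)+\log(1/g(0))$.

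For selected $I$, let $\varphi_I$ be the function of Lemma \ref{logcut} with $\zeta=\zeta_I$, $R=t_I^{2\varepsilon}$ and $R'=t_I^\varepsilon$. Define
\[
\varphi=\bigwedge_I\varphi_I,\qquad \chi=\min_I\chi_{\zeta_I,3t_I},\qquad
h=g\,\varphi\,O_{\max(p,\chi)} .
\]
Then $|h|\le1$, and $|h|\le|f|$ near $K$. We have $\varphi(0)\ge1-X_1$ and $m(\{\chi<1\})\le CX_1$. Hence $h(0)\to1$ as $X_1+X_2\to0$. By \eqref{prod} and \eqref{sub},
\[
\cD_m(h)\le C\cD_m(g)+C\int|\varphi(x)|^2\cD_x(O_{\max(p,\chi)})\,dm(x)+C\sum_I\int|g(x)|^2\cD_x(\varphi_I)\,dm(x).
\]
We have $|\varphi(x)|\le t_I^{-2\varepsilon}|x-\zeta_I|$ for each $I$. By Lemma \ref{cut} and \eqref{gr}, the first integral is at most
\[
\cD_m(f)+C\sum_It_I^{1-4\varepsilon}\,t_I^{-1+8\varepsilon}\le\cD_m(f)+CX_1 .
\]

\smallskip
\emph{The last sum.} Put $v=P[U^2]-U^2$, so that $P[(U-\lambda)^2]=v+(U-\lambda)^2$. For a dyadic arc $J$ of generation $k\ge1$, let
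\[
e(J)=\sup\Big\{t^2|\nabla U(z)|^2+\frac{v(z)}{k^2}:\ z=(1-t)\zeta,\ \zeta\in J,\ t_J/2\le t\le t_J\Big\}.
\]
Then $\sum_Je(J)\le C\eta$. For the gradient terms, this follows from the mean value inequality. For the other terms, note that $v(z)=\min_sP[(U-s)^2](z)$ satisfies Harnack's inequality, and that
\[
\int v(ry)\,dm(y)=\sum_l(1-r^{2|l|})|\widehat U(l)|^2\le C(1-r)\eta .
\]

Let $I$ be selected, of generation $n$. By Lemma \ref{logcut},
\[
\int|g|^2\cD_x(\varphi_I)\,dm(x)\le\frac C{n^2}\int_R^{R'}\big(v+(U-\lambda)^2\big)((1-t)\zeta_I)\,\frac{dt}t .
\]
For $R\le t\le R'$, the choice of $\zeta_I$ and the Cauchy--Schwarz inequality give
\[
|U((1-t)\zeta_I)-\lambda|^2\le Cn\int_{t_I}^{R'}s\,|\nabla U((1-s)\zeta_I)|^2\,ds .
\]
Hence the term corresponding to $I$ is at most $C\sum e(J)$, summed over the arcs $J\supset I$ whose generation $k$ satisfies $\varepsilon n/2\le k\le n$. Let $X_3$ be the total of these sums over the selected arcs. By \eqref{count}, its expectation is at most
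\[
\sum_Je(J)\sum_{k\le n\le2k/\varepsilon}\frac Ck\le C\eta .
\]

Choose $\lambda$ such that $X_1+X_2+X_3\le C\eta$. As $\eta\to0$, the functions $h$ satisfy Lemma \ref{choquet}(4).
\end{proof}

\subsection*{Proof of Theorem \ref{T4}}
Since $f\in H^2$, we have $P[\log^+|f|](z)\le C\log(2/(1-|z|))$. So $E_1$ is covered by countably many closed sets on each of which an estimate \eqref{gr} holds. Proposition \ref{growth} and Lemma \ref{choquet} give $\gamma_f(E_1\cap\cZ(f))=0$. By Proposition \ref{crit}, this proves the theorem when $E_2=\emptyset$. By H\"older's inequality, that case includes the functions with $\log|f|\in L^q$, $q>1$.

Next, let $K\subset\cZ(f)$ be a nonempty compact subset of one of the sets in (2). Then $\log|F_K|\in L^q$ for some $q>1$, and $c_m(K)=0$. So $F_K$ is cyclic by the case just proved, and $\gamma_f(K)=0$ by Lemma \ref{koren}. Thus $\gamma_f(\cZ(f))=0$, and $f$ is cyclic.

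Finally, a set of packing dimension less than $1$ is covered by countably many compact sets $K$ with $m(\{d_K<t\})=O(t^a)$ for some $a=a(K)>0$. These sets satisfy (2). \qed

\section{Final remarks}

The argument of Section 6 also extends the counterexample of \cite{CFG,Ma} to many given measures.

\begin{prop}\label{fail}
Suppose that, for some $0<\alpha<1$, we have $\inf_{0<t\le1}t^{-\alpha}\int\Pi_{\zeta,t}\,d\mu>0$ for all $\zeta$ in a set of positive Lebesgue measure. Then the Brown--Shields conjecture fails for $\cD(\mu)$.
\end{prop}

\begin{proof}
By the maximal theorem, there is a set $E$ with $m(E)>0$ such that $ct^\alpha\le\int\Pi_{\zeta,t}\,d\mu\le C$ for $\zeta\in E$ and $0<t\le1$. Fix $\beta>0$ with $\kappa=1-\alpha(1+\beta)>0$, and let $A$ be large.

We construct families $\cI_k$ of disjoint closed arcs of length $\ell_k\le1/2$, centered at points $\zeta_I\in E$, with $m(E\cap I)\ge m(I)/2$. We also choose numbers $L_k\ge k+\log(e/\ell_k)$, and put $N_k=\lceil e^{AL_k}\rceil$. Start with a single arc. Given $\cI_{k-1}$, put $N=N_{k-1}$, $s=\ell_{k-1}/N$ and $t=sN^{-\beta}$. Divide each arc into $N$ equal parts. At least half of the parts contain a density point of $E$, belonging to $E$, in their interior. Place a child in each of these parts, centered at that point. Set $L_k=(t/\ell_k)\log N$. Take $\ell_k<t$ so small that the above requirements hold and $k\,\#\cI_k\le\log(1/\ell_k)$.

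Let $K$ be the resulting Cantor set. Lemma \ref{logcut}, with $R=\ell_k$ and $R'=1$, gives $c_\mu(K)=0$. Also $\sum_{I\in\cI_k}|I|\log(N_k/|I|)\le CN_{k-1}^{-\beta}\log N_{k-1}$, so $K$ is a Carleson set.

We prove \eqref{dom} for the same functions $h$ as in Section 6. It holds for large $k$ by \eqref{avg}, as before. Assume it for $k$. Then $|h((1-t)\zeta_I)|^2\le1/N$ for $I\in\cI_k$, by Harnack's inequality. The Littlewood--Paley formula gives
\[
\cD_\mu(h)\ge c\int_\DD|h'|^2\omega\,dA,\qquad\omega(z)=\int\frac{1-|z|^2}{|1-\bar xz|^2}\,d\mu(x).
\]
Let $\Gamma_I$ be the union of the discs $B((1-r)\zeta_I,r/2)$, $t\le r\le s$. On $\Gamma_I$ we have $\omega(z)\ge c(1-|z|)^\alpha$. The Cauchy--Schwarz and mean value inequalities yield
\[
|h((1-s)\zeta_I)|^2\le\frac2N+Ct^{-\alpha}\int_{\Gamma_I}|h'|^2\omega\,dA .
\]
For the children of one arc, the sets $\Gamma_I$ have bounded overlap. So at least $N/4$ of these children satisfy $|h((1-s)\zeta_I)|^2\le C\ell_{k-1}^{-\alpha}N^{-\kappa}\le Ce^{-(\kappa A-1)L_{k-1}}$. For large $A$, \eqref{avg} gives \eqref{dom} for $k-1$. Hence $F_K$ is not cyclic.
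\end{proof}

By Fatou's theorem, Proposition \ref{fail} applies to every measure on $\TT$ that is not singular. It also applies to the standard weights $(1-|z|^2)^\alpha$, $0<\alpha<1$, for which $d\mu\asymp(1-|x|)^{\alpha-1}dA$.

Theorems \ref{T1} and \ref{T3} settle the question for sets, but we do not characterize the individual measures for which the conjecture holds. A measure on $\TT$ with this property must be singular, and it is enough that the set $\{\zeta\in\Sigma_\mu:c_\mu(\{\zeta\})=0\}$ be $\sigma$-porous. For measures on $\DD$, a different sufficient condition, $\int(1-|x|)^{-1}d\mu<\infty$, is given in \cite{BEEH}.

\begin{thebibliography}{99}
\bibitem{Al} A. Aleman, \emph{The multiplication operator on Hilbert spaces of analytic functions}, Habilitationsschrift, Hagen, 1993.
\bibitem{AR} A. Aleman, S. Richter, Cyclicity and iterated logarithms in the Dirichlet space, arXiv:2409.20298.
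\bibitem{BEEH} H. Bahajji-El Idrissi, O. El-Fallah, Y. Elmadani, A. Hanine, Superharmonically weighted Dirichlet spaces, arXiv:2605.13787.
\bibitem{BS} L. Brown, A. L. Shields, Cyclic vectors in the Dirichlet space, Trans. Amer. Math. Soc. 285 (1984).
\bibitem{CFG} B. Chen, X. Fang, F. Guo, The Brown--Shields conjecture: two approximation theorems and a counterexample, arXiv:2611.16997.
\bibitem{Ch} G. Choquet, Theory of capacities, Ann. Inst. Fourier 5 (1954).
\bibitem{DM} C. Dellacherie, P.-A. Meyer, \emph{Probabilities and potential}, North-Holland, 1978.
\bibitem{EEK} O. El-Fallah, Y. Elmadani, K. Kellay, Cyclicity and invariant subspaces in Dirichlet spaces, J. Funct. Anal. 270 (2016); arXiv:1411.4977.
\bibitem{EEL} O. El-Fallah, Y. Elmadani, I. Labghail, Extremal functions and invariant subspaces in Dirichlet spaces, Adv. Math. 408 (2022).
\bibitem{EKMR} O. El-Fallah, K. Kellay, J. Mashreghi, T. Ransford, \emph{A primer on the Dirichlet space}, Cambridge University Press, 2014.
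\bibitem{EKR1} O. El-Fallah, K. Kellay, T. Ransford, Cyclicity in the Dirichlet space, Ark. Mat. 44 (2006).
\bibitem{EKR2} O. El-Fallah, K. Kellay, T. Ransford, On the Brown--Shields conjecture for cyclicity in the Dirichlet space, Adv. Math. 222 (2009).
\bibitem{EL} Y. Elmadani, I. Labghail, Cyclicity in Dirichlet spaces, Canad. Math. Bull. 62 (2019).
\bibitem{G} D. Guillot, Fine boundary behavior and invariant subspaces of harmonically weighted Dirichlet spaces, Complex Anal. Oper. Theory 6 (2012).
\bibitem{HS} H. Hedenmalm, A. Shields, Invariant subspaces in Banach spaces of analytic functions, Michigan Math. J. 37 (1990).
\bibitem{Ko} B. Korenblum, Invariant subspaces of the shift operator in a weighted Hilbert space, Math. USSR-Sb. 18 (1972).
\bibitem{Ma} B. Malman, Polar Carleson zero set preventing Dirichlet cyclicity, arXiv:2611.32235.
\bibitem{Ri} S. Richter, A representation theorem for cyclic analytic two-isometries, Trans. Amer. Math. Soc. 328 (1991).
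\bibitem{RS1} S. Richter, C. Sundberg, A formula for the local Dirichlet integral, Michigan Math. J. 38 (1991).
\bibitem{RS2} S. Richter, C. Sundberg, Multipliers and invariant subspaces in the Dirichlet space, J. Operator Theory 28 (1992).
\bibitem{RS3} S. Richter, C. Sundberg, Invariant subspaces of the Dirichlet shift and pseudocontinuations, Trans. Amer. Math. Soc. 341 (1994).
\bibitem{So} S. Solecki, Covering analytic sets by families of closed sets, J. Symbolic Logic 59 (1994).
\end{thebibliography}

\end{document}
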